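\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\heading}[1]{\bigskip\noindent\underline{\textbf{#1}}\par\nopagebreak\medskip\noindent}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Deterministic Limit for\\[3pt]
Stochastic Spatial Evolutionary Games}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In a spatial evolutionary game with long-range interactions, the empirical
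distribution of locations and strategies converges to the solution of an
integro-differential equation. We give a short proof of this theorem of Hwang,
Katsoulakis and Rey-Bellet, for general revision rates and for both periodic
and fixed boundary conditions. After a standard martingale bound, one Gronwall
inequality for the $L^1$ diameter of the set of weak limit points yields
existence, uniqueness and uniform convergence together. We also state two
hypotheses that the original proof uses tacitly, and show that neither can be
omitted.
\end{abstract}

\section{Introduction}

Conventions and technologies spread through contact between people who live
near one another. Two regions can therefore settle on different ways of doing
the same thing, and the border between them can move or stand still. Such
effects are usually studied through deterministic equations, although the
underlying decisions are individual and random. Our purpose is to show that the
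passage from the random decisions to the equations needs very little machinery.

When everyone interacts equally with everyone else, the population shares of
the strategies approximately solve an ordinary differential equation
\citep{Kurtz70,Benaim03,Darling08}; see \citet{Kara23} for an elementary
treatment. When the interaction has long range but depends on distance, the
state is the share $f_t(u,i)$ of strategy $i$ near the location $u$.
\citet{HKR}, henceforth HKR, showed that the approximating equation is then
\begin{equation}\label{IDE}
\frac{\partial}{\partial t}f_t(u,i)
=\sum_{k\in S}\bc(u,k,i,f_t)f_t(u,k)-f_t(u,i)\sum_{k\in S}\bc(u,i,k,f_t),
\end{equation}
where $\bc(u,i,k,f)$ is the rate of switching from $i$ to $k$. This extended
results on spin systems due to \citet{Comets87}, \citet{DeMasi94} and others.

The proof in HKR follows the scheme of \citet{Kipnis99}. It establishes
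tightness of laws on a Skorokhod space by Aldous' criterion, identifies the
limit laws, and proves that they are carried by absolutely continuous measures.
It then proves uniqueness of weak solutions by mollification, and returns from
Skorokhod convergence to convergence at fixed times.

We keep only the standard martingale bound with which that proof begins. The
rest is replaced by one deterministic statement, Proposition \ref{prop}: every
sequence of approximate solutions of (\ref{IDE}) converges, because the $L^1$
diameter of its set of weak limit points obeys a Gronwall inequality. The
argument uses no topology on paths and no equicontinuity, and it does not
require (\ref{IDE}) to be solved in advance.

The closest later results that we know concern rates that are Lipschitz
functions of a weighted average over neighbors. \citet{Keliger22} first prove
well-posedness of the limit equation and then approximate it by finite systems
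through a block discretization of the kernel. \citet{Sridhar21} use auxiliary
processes to compare the population with a system having one equation for each
agent. Those papers cover networks that we do not treat, and the second gives
exponential error bounds, whereas our argument gives no rate. The rates of HKR,
on the other hand, need not be functions of such an average. The coupling with
independent particles \citep{Sznitman91} is another standard route. It needs
the limit equation to be solved first, and a Lipschitz estimate at empirical
measures, which is not among the assumptions of HKR.

The devices we use are old. Combining a martingale bound with Gronwall's
inequality is the usual proof of Kurtz's theorem \citep{Darling08}. Arguing
path by path along subsequences is common for fluid limits \citep{Dai95}.
Integral inequalities for the upper limit of the distance between
approximations come from the theory of successive approximations
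\citep[Chapter 2]{Coddington55}, and are related to the use of measures of
noncompactness by \citet{Ambrosetti67}. What we add is the observation that
such an inequality, taken with weak limit points and the $L^1$ distance,
settles the present theorem.

Section 2 describes the model, states the theorems and explains the idea.
Section 3 checks the hypotheses for the usual revision rules. It also shows that
the printed statements of HKR\footnote{We refer throughout to the arXiv version,
where the results in question are Theorems 1 and 2.} are false without two
hypotheses that their proof uses tacitly, called \textbf{C4} and \textbf{I}
below. The appendix contains the complete proof.

\section{Spatial Evolutionary Games}

\subsection{Strategy Revision Processes}

Let $S$ be a finite set of strategies. Agents live in a domain $\Gamma$, and
those in $\Lambda\subset\Gamma$ may revise their strategies. There are two
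cases.

\medskip\noindent\textbf{(a) Periodic Boundary Conditions.}
$\Lambda=\Gamma=\mathbf T^d$, the unit torus, identified with $[0,1)^d$.

\medskip\noindent\textbf{(b) Fixed Boundary Conditions.}
$\Lambda\subset\Gamma\subset\mathbb R^d$ are regions, that is, bounded Borel
sets of positive volume whose boundaries have measure zero.

\medskip\noindent
For small $\gamma>0$ put $\Gamma^\gamma=\{x\in\mathbb Z^d:\gamma x\in\Gamma\}$,
define $\Lambda^\gamma$ likewise, and let $N=|\Gamma^\gamma|$. A configuration
is an element $\sigma$ of $S^{\Gamma^\gamma}$, and $\sigma^{x,k}$ is obtained
from it by giving strategy $k$ to the agent at $x$. Given rates
$c^\gamma\ge0$, the revision process $\sigma^\gamma_t$ is the right-continuous
Markov chain with generator
\[
\cL^\gamma H(\sigma)=\sum_{x\in\Lambda^\gamma}\sum_{k\in S}
c^\gamma(x,\sigma,k)\bigl(H(\sigma^{x,k})-H(\sigma)\bigr).
\]

\subsection{Mesoscopic scaling and long-range interactions}

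Let $E=\overline\Gamma\times S$, a compact metric space. Let $\cP(E)$ be the
set of probability measures on $E$, with weak convergence, and write
$\pair{\pi}{g}=\int g\,d\pi$. Let $m(du)=du/|\Gamma|$ be normalized Lebesgue
measure on $\Gamma$.

\begin{definition}[Empirical measure and profiles]
The empirical measure of $\sigma$ is
\[
\pi^\gamma(\sigma)=\frac1N\sum_{x\in\Gamma^\gamma}\delta_{(\gamma x,\sigma(x))},
\qquad\text{and}\qquad \pi^\gamma_t:=\pi^\gamma(\sigma^\gamma_t).
\]
A profile is a Borel function $h:\Gamma\times S\to[0,1]$ with
$\sum_ih(u,i)=1$. We identify it with the measure $h(u,i)\,m(du)$ in $\cP(E)$.
The set of profiles is $\cM$, with the distance
$\|h-h'\|=\sum_i\int|h(u,i)-h'(u,i)|\,m(du)$.
\end{definition}

The spatial marginal of $\pi^\gamma(\sigma)$ does not depend on $\sigma$. As
$\gamma\to0$ it converges to $m$, and $\gamma^dN\to|\Gamma|$, by convergence of
Riemann sums.

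\subsection{Main results}

Let $\bc(u,i,k,\pi)$ be a real function, Borel in $u$. The first three
conditions on the rates are those of HKR.

\medskip\noindent\textbf{(C1)}\quad
$\epsilon_\gamma:=\sup_{x,\sigma,k}
\bigl|c^\gamma(x,\sigma,k)-\bc(\gamma x,\sigma(x),k,\pi^\gamma(\sigma))\bigr|
\to0$ as $\gamma\to0$.

\medskip\noindent\textbf{(C2)}\quad
$|\bc(u,i,k,\pi)|\le M$ for all $u,i,k,\pi$.

\medskip\noindent\textbf{(C3)}\quad
$|\bc(u,i,k,h)-\bc(u,i,k,h')|\le L\|h-h'\|$ for all $u,i,k$ and all
$h,h'\in\cM$.

\medskip\noindent
The drift at $\pi$ is the signed measure $\cA(\pi)$ defined by
\begin{equation}\label{drift}
\pair{\cA(\pi)}{g}=\sum_{k\in S}\int_{\Lambda\times S}
\bc(u,i,k,\pi)\bigl(g(u,k)-g(u,i)\bigr)\,\pi(du,di).
\end{equation}
Condition \textbf{C1} involves $\bc$ only at atomic measures, and \textbf{C3}
only at profiles. The next condition links the two. The proof in HKR asserts
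and uses a stronger property (see Section \ref{sec:tacit}).

\medskip\noindent\textbf{(C4)}\quad
If $\pi_n\to h$ weakly and $h\in\cM$, then
$\pair{\cA(\pi_n)}{g}\to\pair{\cA(h)}{g}$ for all $g\in C(E)$.

\medskip\noindent
Given $f\in\cM$, we ask of the initial distributions only that the conclusion
be true at time zero.

\medskip\noindent\textbf{(I)}\quad
$\pair{\pi^\gamma_0}{g}\to\pair fg$ in probability for all $g\in C(E)$.

\medskip\noindent
A \emph{solution} on $[0,T]$ is a path $t\mapsto f_t\in\cM$ such that
\begin{equation}\label{weak}
\pair{f_t}{g}=\pair fg+\int_0^t\pair{\cA(f_s)}{g}\,ds
\qquad\text{for all }t\le T,\ g\in C(E).
\end{equation}
This is the weak form of (\ref{IDE}) on $\Lambda$, with $f_0=f$ and with $f_t$
frozen outside $\Lambda$. Appendix \ref{sec:pointwise} shows that a solution has
a representative satisfying (\ref{IDE}) at every point of $\Lambda$.

\begin{theorem}[Periodic Boundary Conditions]\label{thm:per}
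In case (a), assume \textbf{C1}--\textbf{C4} and \textbf{I}, and let $T>0$.
Then (\ref{IDE}) with $f_0=f$ has a unique solution on $[0,T]$, and for every
$g\in C(E)$, as $\gamma\to0$,
\[
\sup_{t\le T}\Bigl|\pair{\pi^\gamma_t}{g}
-\sum_{i\in S}\int_{\mathbf T^d}g(u,i)f_t(u,i)\,du\Bigr|\longrightarrow0
\quad\text{in probability.}
\]
\end{theorem}

\begin{theorem}[Fixed Boundary Conditions]\label{thm:fix}
In case (b), assume \textbf{C1}--\textbf{C4} and \textbf{I}, and let $T>0$.
Then (\ref{IDE}) on $\Lambda$, with $f_0=f$ and $f_t=f$ on
$\Gamma\setminus\Lambda$, has a unique solution on $[0,T]$, and for every
$g\in C(E)$, as $\gamma\to0$,
\[
\sup_{t\le T}\Bigl|\pair{\pi^\gamma_t}{g}
-\frac1{|\Gamma|}\sum_{i\in S}\int_\Gamma g(u,i)f_t(u,i)\,du\Bigr|
\longrightarrow0\quad\text{in probability.}
\]
\end{theorem}

\subsection{Heuristic outline of the proof}

The empirical measure satisfies (\ref{weak}) up to a small error, and $\cA$ is
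Lipschitz on $\cM$. One would like to subtract the two equations and apply
Gronwall's inequality. This fails because the error is small only in the weak
sense, while the Lipschitz bound is in total variation. In that norm the atomic
measure $\pi^\gamma_t$ is at distance $2$ from every profile.

The remedy is to let $\gamma\to0$ before taking the supremum over test
functions. The resulting quantity measures the distance between weak limit
points. These are profiles, so the Lipschitz bound applies to them, and by then
the error has disappeared. The subsequences that produce the limit points may
differ from one time to another, which is why no compactness of paths is
needed.

\section{Examples and the Role of the Hypotheses}

\subsection{Example: Kac interactions and product initial data}

Condition \textbf{C4} holds whenever $\bc$ is jointly continuous in $(u,\pi)$.
Indeed, if $\pi_n\to h$, then $\bc(\cdot,i,k,\pi_n)\to\bc(\cdot,i,k,h)$
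uniformly by compactness. We may therefore replace the former by the latter in
(\ref{drift}). The integrand, including the indicator of $\Lambda$, is then
fixed, bounded and continuous $h$-almost everywhere, so its $\pi_n$-integral
converges to its $h$-integral.

Now let $\cJ\ge0$ be a continuous kernel, periodic in case (a) and compactly
supported in case (b). Let $\Psi_{ik}:\mathbb R^S\to[0,\infty)$ be Lipschitz on
bounded sets, and put
\[
c^\gamma(x,\sigma,k)=\Psi_{\sigma(x)k}\bigl(w(x,\sigma)\bigr),\qquad
w_l(x,\sigma)=\sum_{y:\,\sigma(y)=l}\gamma^d\cJ(\gamma x-\gamma y).
\]
With a payoff matrix $a$, this includes the logit rule
$\Psi_{ik}(w)=e^{(aw)_k}/\sum_le^{(aw)_l}$, the comparing rules
$F((aw)_k-(aw)_i)$, and the imitative rules $w_kF((aw)_k-(aw)_i)$, for locally
Lipschitz $F\ge0$ and $w\ge0$. Take
\[
\bc(u,i,k,\pi)=\Psi_{ik}\bigl(W(u,\pi)\bigr),\qquad
W_l(u,\pi)=|\Gamma|\int\cJ(u-v)\,\pi(dv,\{l\}).
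\]
The function $W$ is bounded, jointly continuous, and Lipschitz on $\cM$
uniformly in $u$. This gives \textbf{C2}--\textbf{C4}. The identity
$w(x,\sigma)=\gamma^dN|\Gamma|^{-1}W(\gamma x,\pi^\gamma(\sigma))$ gives
\textbf{C1}.

HKR start from product measures with a slowly varying parameter: the
$\sigma^\gamma_0(x)$ are independent and equal $i$ with probability
$f(\gamma x,i)$. If $f$ is continuous almost everywhere, then \textbf{I} holds.
The mean of $\pair{\pi^\gamma_0}{g}$ is a Riemann sum for $\pair fg$, and its
variance is at most $\sup|g|^2/N$.

\subsection{The two tacit hypotheses}\label{sec:tacit}

In both counterexamples below, $\Gamma=\mathbf T^1$, $\gamma=1/n$ and
$S=\{1,2\}$.

\medskip\noindent\textbf{Continuity of the drift.}
Conditions \textbf{C1}--\textbf{C3} alone do not imply convergence. Let
$\bc(u,i,k,\pi)=1$ if $k=2$ and the support of $\pi$ is a finite set of even
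cardinality, and let $\bc=0$ otherwise. Define $c^\gamma$ so that
$\epsilon_\gamma=0$. Then \textbf{C1}--\textbf{C3} hold with $M=1$ and $L=0$.
Start all agents at strategy $1$. For odd $n$ nobody moves. For even $n$ the
agents switch independently at rate one, and the share of strategy $1$ at time
$t$ tends to $e^{-t}$. So there is no limit.

Condition \textbf{C4} asks for no more than HKR use. In their lemma
characterizing limit points they assert that, for each $g\in C(E)$, the
functional
\[
\Phi_g(\pi_\cdot)=\Bigl|\sup_{t\le T}\Bigl(\pair{\pi_t-\pi_0}{g}
-\int_0^t\pair{\cA(\pi_s)}{g}\,ds\Bigr)\Bigr|
\]
is continuous on path space. On the constant path $\pi$ we have
$\Phi_{-g}-\Phi_g=T\pair{\cA(\pi)}{g}$. Their assertion therefore implies
\textbf{C4}.

\medskip\noindent\textbf{The initial profile.}
For a merely measurable $f$, the product measures need not satisfy \textbf{I}.
Let $f(u,1)$ be the indicator of the rationals. Then every agent starts at
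strategy $1$, although $f(u,1)=0$ almost everywhere. Since \textbf{I} is the
case $t=0$ of the conclusion, our theorems cover all initial data for which the
conclusion can hold.

\appendix
\section{Appendix}

\subsection{Proof of Theorems \ref{thm:per} and \ref{thm:fix}}

\heading{Notations}%
The two boundary conditions are treated together. Fix $T$ and a countable dense
subset $G$ of the unit ball of $C(E)$. We use three standard facts.
\begin{itemize}
\item Every sequence in $\cP(E)$ has a weakly convergent subsequence.
\item A measure in $\cP(E)$ with spatial marginal $m$ is a profile, by the
Radon--Nikodym theorem.
\item $\|h-h'\|=\sup_{g\in G}|\pair{h-h'}{g}|$ for $h,h'\in\cM$, by the Riesz
representation theorem.
\end{itemize}
For $g\in G$, $\pi\in\cP(E)$ and $h,h'\in\cM$, conditions \textbf{C2} and
\textbf{C3} give
\begin{equation}\label{lip}
|\pair{\cA(\pi)}{g}|\le2|S|M,\qquad
|\pair{\cA(h)-\cA(h')}{g}|\le K\|h-h'\|,\qquad K:=2|S|(L+M).
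\end{equation}
For the second bound, change first the rates and then the measure in
(\ref{drift}). For a path $p:[0,T]\to\cP(E)$ along which
$s\mapsto\pair{\cA(p_s)}{g}$ is measurable, define the residual
\[
R(p,g)=\sup_{t\le T}\Bigl|\pair{p_t-f}{g}-\int_0^t\pair{\cA(p_s)}{g}\,ds\Bigr|.
\]
By density, the solutions are exactly the paths in $\cM$ with $R(p,g)=0$ for all
$g\in G$.

\heading{Martingale Estimates}%
The only random error to be controlled is the following.

\begin{lemma}[Small Residual]\label{lem}
For every $g\in G$, $R(\pi^\gamma,g)\to0$ in probability.
\end{lemma}

\begin{proof}
Let $H(\sigma)=\pair{\pi^\gamma(\sigma)}{g}$. Then
\[
\cL^\gamma H(\sigma)=\frac1N\sum_{x\in\Lambda^\gamma}\sum_{k\in S}
c^\gamma(x,\sigma,k)\bigl(g(\gamma x,k)-g(\gamma x,\sigma(x))\bigr),
\]
which by \textbf{C1} is within $2|S|\epsilon_\gamma$ of
$\pair{\cA(\pi^\gamma(\sigma))}{g}$. As for any finite Markov chain
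\citep[Appendix 1, Lemma 5.1]{Kipnis99}, the process
$Z_t=H(\sigma^\gamma_t)-H(\sigma^\gamma_0)-\int_0^t\cL^\gamma H(\sigma^\gamma_s)\,ds$
is a martingale with
\[
\mathbf EZ_T^2=\mathbf E\int_0^T\sum_{x,k}c^\gamma(x,\sigma^\gamma_s,k)
\bigl(H((\sigma^\gamma_s)^{x,k})-H(\sigma^\gamma_s)\bigr)^2ds
\le TN|S|(M+\epsilon_\gamma)\frac4{N^2}.
\]
Doob's inequality gives $\mathbf E\sup_{t\le T}Z_t^2\le4\mathbf EZ_T^2\to0$. The
lemma follows from \textbf{I} and
\[
R(\pi^\gamma,g)\le|\pair{\pi^\gamma_0-f}{g}|+2|S|T\epsilon_\gamma
+\sup_{t\le T}|Z_t|.\qedhere
\]
\end{proof}

\heading{Convergence}%
The next statement is deterministic.

\begin{proposition}[Convergence of Approximate Solutions]\label{prop}
Let $p^n:[0,T]\to\cP(E)$ be paths such that the spatial marginal of $p^n_t$
tends to $m$ for each $t$, and $R(p^n,g)\to0$ for each $g\in G$. Then there is
exactly one solution $f_t$, and $\sup_{t\le T}|\pair{p^n_t-f_t}{g}|\to0$ for
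each $g\in G$.
\end{proposition}

\begin{proof}
The function
\[
D(t)=\sup_{g\in G}\ \limsup_{n,l\to\infty}\ \sup_{s\le t}
|\pair{p^n_s-p^l_s}{g}|
\]
is nondecreasing and at most $2$. We claim that for each $s\le T$ and $g\in G$,
\begin{equation}\label{key}
\limsup_{n,l\to\infty}|\pair{\cA(p^n_s)-\cA(p^l_s)}{g}|\le KD(s).
\end{equation}
Choose a sequence of pairs $(n,l)$ that realizes this upper limit and along
which $p^n_s\to h$ and $p^l_s\to h'$ weakly. Both limits have spatial marginal
$m$, so they are profiles. We have $|\pair{h-h'}{g'}|\le D(s)$ for every
$g'\in G$, that is, $\|h-h'\|\le D(s)$. By \textbf{C4} the left side of
(\ref{key}) equals $|\pair{\cA(h)-\cA(h')}{g}|$, so (\ref{lip}) proves the
claim.

By the definition of $R$,
\[
\sup_{s\le t}|\pair{p^n_s-p^l_s}{g}|\le R(p^n,g)+R(p^l,g)
+\int_0^t|\pair{\cA(p^n_s)-\cA(p^l_s)}{g}|\,ds.
\]
The integrand is uniformly bounded, so Fatou's lemma and (\ref{key}) give
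\[
D(t)\le K\int_0^tD(s)\,ds.
\]
By Gronwall's inequality, $D\equiv0$.

Thus $\pair{p^n_t}{g}$ is a Cauchy sequence, uniformly in $t$, for each
$g\in G$. Hence $p^n_t$ has just one weak limit point $f_t\in\cM$, and
$\pair{p^n_t}{g}\to\pair{f_t}{g}$ uniformly in $t$. By \textbf{C4} and bounded
convergence we may pass to the limit in the integral in $R(p^n,g)$, which shows
that $f_t$ is a solution. Finally, a sequence that alternates between two
solutions satisfies the hypotheses of the proposition. It therefore converges,
so the two solutions coincide.
\end{proof}

\heading{Proof of Theorems \ref{thm:per} and \ref{thm:fix}}%
Take any sequence $\gamma_n\to0$ and realize the corresponding processes on one
probability space. By Lemma \ref{lem} and the countability of $G$, there is a
subsequence along which, almost surely, $R(\pi^{\gamma_n},g)\to0$ for all
$g\in G$. Proposition \ref{prop} then applies to almost every realization. It
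shows that there is a unique solution $f_t$, necessarily nonrandom, and that
$\sup_{t\le T}|\pair{\pi^{\gamma_n}_t-f_t}{g}|\to0$ almost surely along the
subsequence. This holds for $g\in G$, and by density and scaling for all
$g\in C(E)$. Since every sequence $\gamma_n\to0$ has such a subsequence, the
convergence holds in probability as $\gamma\to0$. \qed

\subsection{Pointwise form of the equation}\label{sec:pointwise}

This last remark is not used in the proof of convergence. By (\ref{weak}) and
(\ref{lip}), $\|f_t-f_s\|\le2|S|M|t-s|$. So by \textbf{C3} the functions
$t\mapsto\bc(u,i,k,f_t)$ are continuous for every $u$. Regard them as given
coefficients. For each $u\in\Lambda$, equation (\ref{IDE}) is then a linear
ordinary differential equation in $\mathbb R^S$. Let $\tilde f_t(u,\cdot)$ be its
solution starting from $f(u,\cdot)$, and put $\tilde f_t=f$ outside $\Lambda$.
The function $\tilde f$ is bounded, and it is measurable as a limit of Picard
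iterates. Both $\tilde f_t$ and $f_t$ satisfy the weak form of this linear
equation, so
\[
\|\tilde f_t-f_t\|\le2|S|M\int_0^t\|\tilde f_s-f_s\|\,ds.
\]
Hence $\tilde f_t=f_t$ almost everywhere for each $t$. The representative
$\tilde f_t$ is continuously differentiable in $t$ and satisfies (\ref{IDE}) for
all $t\le T$, $u\in\Lambda$ and $i\in S$.

\end{document}
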